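\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The degree threshold for Ramsey goodness of sparse graphs\\ versus even cycles and other bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How sparse must a connected graph be in order to be Ramsey-good for a fixed graph $H$? Let $\Delta_H(n)$ be the largest $\Delta$ such that all connected $n$-vertex graphs of maximum degree at most $\Delta$ are $H$-good. Brandt showed that $\Delta_H(n)$ is bounded if $H$ is not bipartite. For bipartite $H$ with chromatic surplus $s(H)$, Burr, Erd\H{o}s, Faudree, Rousseau and Schelp (1985) gave a lower bound of order $n^{1/(s(H)+2)}$. We determine the order of $\Delta_H(n)$ for every bipartite $H$, in terms of its Tur\'an number:
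\begin{itemize}
\item[(1)] If $H$ contains a cycle, then $\Delta_H(n)=\Theta\bigl(n^2\log n/\ex(n,H)\bigr)$.
\item[(2)] If $H$ is a forest, for instance a path, then $\Delta_H(n)=\Theta(n)$.
\end{itemize}
In particular, for fixed even $k$ we have $r(G,C_k)=n+k/2-1$ for every connected $n$-vertex graph $G$ of maximum degree at most $c_kn^{1-2/k}\log n$, and for $k=4,6,10$ only the constant $c_k$ can be improved. The main tool is a packing theorem which gains a logarithmic factor over the Sauer--Spencer bound when one of the two graphs is $K_{t,t}$-free and the other is arbitrary.
\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, the Ramsey number $r(G,H)$ is the least $N$ such that the complement of every $H$-free graph on $N$ vertices contains $G$. Write $\chi(H)$ for the chromatic number of $H$, and $s(H)$ for the least possible size of a color class in a proper $\chi(H)$-coloring of $H$. Burr \cite{bur} noted that every connected graph $G$ on $n\ge s(H)$ vertices satisfies
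\begin{equation}\label{burr}
r(G,H)\ge(\chi(H)-1)(n-1)+s(H),
\end{equation}
and $G$ is called {\em $H$-good} when equality holds \cite{be}. The first example was Chv\'atal's theorem \cite{cha} that trees are $K_k$-good.

Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{b82} studied connected graphs with slightly more edges than a tree against odd cycles and paths. Their bounds were recently improved as follows.

\begin{theorem}[Fan and Lin \cite{fl}]
Let $G$ be a connected graph on $n$ vertices.

(i) If $k\ge3$ is odd, $n\ge7k-4$ and $e(G)\le(1+\frac1{36k^2})n$, then $G$ is $C_k$-good.

(ii) If $k\ge2$, $n\ge20k^2$, $e(G)\le(1+\frac1{54k^2})n$ and $\Delta(G)<n-\frac{\sqrt n}2$, then $G$ is $P_k$-good.
\end{theorem}

For trees and long odd cycles, Lin and You \cite{ly} have since found the exact range of $n$. Fan and Lin asked how far the sparseness assumption can be relaxed, and what happens for even cycles. Results on even cycles include the reduction of trees versus $C_4$ to stars versus $C_4$ in \cite{b89}, and the exact values for stars versus long cycles in \cite{alpz}.

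A large star is not good for an even cycle, so here sparseness has to include a restriction on the degrees. Let $\Delta_H(n)$ be the largest integer $\Delta\le n-1$ such that every connected $n$-vertex graph of maximum degree at most $\Delta$ is $H$-good. Throughout, $H$ is fixed and has at least one edge, and $n$ is large.

\begin{problem}\label{prob}
What is the order of magnitude of $\Delta_H(n)$?
\end{problem}

Long paths and cycles are $H$-good \cite{bur}, so $\Delta_H(n)\ge2$. Disproving a conjecture of Burr and Erd\H{o}s \cite{be}, Brandt \cite{bra} showed that $\Delta_H(n)=O(1)$ whenever $H$ is not bipartite. For bipartite $H$ the following bound is known; see also \cite[Theorem 8]{abs}.

\begin{theorem}[Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{b85}]\label{old}
If $H$ is bipartite, then $\Delta_H(n)=\Omega(n^{1/(s(H)+2)})$.
\end{theorem}

We answer Problem \ref{prob} for all bipartite graphs. Let $\ex(n,H)$ be the maximum number of edges in an $H$-free graph on $n$ vertices. Our main result is the following.

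\begin{theorem}\label{main}
Let $H$ be a bipartite graph containing a cycle. There is $c>0$ such that, for large $n$, every $n$-vertex graph $G$ with
\[
\Delta(G)\le c\,\frac{n^2\log n}{\ex(n,H)}
\]
satisfies $r(G,H)\le n+s(H)-1$. In particular, $G$ is $H$-good if it is connected.
\end{theorem}

Random graphs show that the degree condition is tight up to the value of $c$. The short proof is in the Appendix.

\begin{proposition}\label{tight}
Let $H$ be as in Theorem \ref{main} and let $p=4n\log n/\ex(n,H)$. With probability tending to $1$, the random graph $G(n,p)$ is connected, has maximum degree at most $8n^2\log n/\ex(n,H)$, and is not $H$-good.
\end{proposition}

Bondy and Simonovits \cite{bs} proved that $\ex(n,C_k)=O(n^{1+2/k})$ for even $k$, and this order is attained for $k=4,6,10$ (see \cite{fs}). We obtain the following.

\begin{corollary}\label{cycles}
For each even $k\ge4$ there is $c_k>0$ such that, for large $n$, every connected $n$-vertex graph $G$ with $\Delta(G)\le c_kn^{1-2/k}\log n$ satisfies
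\[
r(G,C_k)=n+k/2-1.
\]
Moreover, $\Delta_{C_k}(n)=\Theta(n^{1-2/k}\log n)$ for $k\in\{4,6,10\}$.
\end{corollary}

For comparison, Theorem \ref{old} allows degrees of order $n^{2/(k+4)}$. Similarly, for $s\ge2$ and $t>\max\{s-1,(s-1)!\}$ we have $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$ (see \cite{fs}), and so $\Delta_{K_{s,t}}(n)=\Theta(n^{1/s}\log n)$.

Theorem \ref{main} also gives sharp estimates for graphs that are too dense to be good. We record the case of $C_4$, which is proved in the Appendix. For cliques the upper bound appears in \cite{clrz}.

\begin{corollary}\label{c4}
There is a constant $C$ such that every $n$-vertex graph $G$ of maximum degree $\Delta\ge2$ satisfies
\[
r(G,C_4)\le\max\{n+1,\;C(\Delta/\log\Delta)^2\}.
\]
If $n$ is large and $n^{1/2}\le\Delta\le n^{2/3}$, then some $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $r(G,C_4)\ge(\Delta/(100\log\Delta))^2$.
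\end{corollary}

For paths, and for forests in general, linear degrees are allowed.

\begin{theorem}\label{forest}
For every forest $H$ there is $\rho>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\Delta(G)\le\rho n$ satisfies $r(G,H)\le n+s(H)-1$.
\end{theorem}

Together with the results of Burr and Brandt, this covers every graph $H$.

\begin{corollary}
For every graph $H$ with at least one edge,
\[
\Delta_H(n)=\begin{cases}
\Theta(n)&\text{if $H$ is a forest},\\
\Theta\bigl(n^2\log n/\ex(n,H)\bigr)&\text{if $H$ is bipartite and contains a cycle},\\
\Theta(1)&\text{if $H$ is not bipartite}.
\end{cases}
\]
\end{corollary}

Theorem \ref{main} rests on a result about graph packing. Two $n$-vertex graphs $F$ and $G$ {\em pack} if $G$ is contained in the complement of $F$. Sauer and Spencer \cite{ss} proved that $2\Delta(F)\Delta(G)<n$ is sufficient. Bollob\'as, Kostochka and Nakprasit \cite{bkn} showed that, up to a constant factor, $\Delta(F)$ can be replaced by the degeneracy of $F$ as long as $\Delta(F)$ is at most a small multiple of $n/\log n$. Cames van Batenburg and Kang \cite{ck} improved the constant in the Sauer--Spencer bound for $K_{2,t}$-free graphs under a further degree assumption. All these results require a product of degrees to be $O(n)$. To reach the threshold in Theorem \ref{main} we must allow a product of order $n\log n$.

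\begin{theorem}\label{pack}
For all $t\ge2$ and $0<\eps<1$ there is $c>0$ such that the following holds for large $n$ and all $D\ge n^\eps$. If $F$ is a $K_{t,t}$-free $D$-degenerate graph on $n$ vertices with $\Delta(F)\le n^{1-\eps}$, then $F$ packs with every $n$-vertex graph $G$ satisfying $D\cdot\Delta(G)\le cn\log n$.
\end{theorem}

If $G$ is a disjoint union of cliques, this gives an equitable coloring of $F$ with $O(D/\log n)$ colors. So Theorem \ref{pack} can be viewed as a packing version, for polynomial degrees, of the coloring theorems of Johansson \cite{joh} and of Alon, Krivelevich and Sudakov \cite{aks}.

\medskip
{\em Remark.} The constants depend on $H$, and no effort is made to optimize them.

\medskip
Section \ref{pre} collects the tools we need. Section \ref{secpack} proves a version of Theorem \ref{pack} with lists. Theorem \ref{main} is deduced in Section \ref{secmain}, and Theorem \ref{forest} is proved in Section \ref{secforest}. Section \ref{clu} lists some open problems.

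We now describe the main ideas. To prove Theorem \ref{pack}, we split $F$ and $G$ at random into corresponding blocks of about $m$ vertices, where $m$ is a small power of $n$. We then match corresponding blocks one after another. A possible assignment of a vertex of $F$ to a vertex of $G$ is ruled out by about $c\log n$ earlier assignments on average, so only a polynomially small fraction of them survive. We compensate by giving weights to the survivors, so that each weight is a martingale. Because the blocks are small, a single round has little effect on any sum of weights that we need to control. It is therefore enough to control the one-edge marginals of each random matching, which can be done by a flow argument.

Several ingredients come from earlier work. Martingale weights are due to Johansson \cite{joh}, and Martinsson \cite{mar} used them along a degeneracy order. Random splitting is used to gain local sparseness in \cite{aks}. The idea of setting aside the few vertices that share many neighbors with a given vertex of a $K_{t,t}$-free graph is from Anderson, Bernshteyn and Dhawan \cite{abd}. Embedding by successive random perfect matchings goes back to R\"odl and Ruci\'nski \cite{rr}.

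\section{Preliminaries}\label{pre}

We write $\overline F$ for the complement of $F$, $F[U]$ for the subgraph induced by $U$, and $N_F(v)$ for the neighborhood of $v$. A graph is {\em $D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbors. Equivalently, every nonempty subgraph has a vertex of degree at most $D$. For a function $w$ and a set $Q$ we put $w(Q)=\sum_{e\in Q}w(e)$. Logarithms are natural. If $H$ is bipartite with $h$ vertices, then every $H$-free graph is $K_{s(H),h}$-free, and hence $K_{h,h}$-free.

\begin{lemma}[Hall \cite{hal}]\label{hall}
A bipartite graph with parts of equal size has a perfect matching if every subset $S$ of one part has at least $|S|$ neighbors.
\end{lemma}

We also need a weighted form of this.

\begin{lemma}\label{flow}
Let $|V|=|X|=\ell$, and let $w:V\times X\to[0,\infty)$ satisfy
\[
w(V'\times X')\ge|V'|+|X'|-\ell\qquad\text{for all }V'\subseteq V,\ X'\subseteq X.
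\]
Then there is a random perfect matching $M$ between $V$ and $X$ such that $\Pr(e\in M)\le w(e)$ for all $e\in V\times X$.
\end{lemma}
\pf Join a source to $V$ and join $X$ to a sink by arcs of capacity $1$, and give each $e\in V\times X$ capacity $w(e)$. The hypothesis says that every cut has capacity at least $\ell$. A flow of value $\ell$ gives a doubly stochastic matrix bounded entrywise by $w$. By Birkhoff's theorem this matrix is a convex combination of permutation matrices. \qed

\begin{lemma}[Freedman \cite{fre}]\label{freedman}
Let $(Y_j)$ be a martingale whose increments have absolute value at most $b$ and whose conditional variances always sum to at most $V$. Then for $a>0$,
\[
\Pr\Bigl(\max_j|Y_j-Y_0|\ge a\Bigr)\le2\exp\Bigl(-\frac{a^2}{2V+2ab}\Bigr).
\]
\end{lemma}

The next lemma is a standard form of Chernoff's inequality.

\begin{lemma}\label{chernoff}
Let $\zeta_1,\zeta_2,\dots,\zeta_\ell\in\{0,1\}$ be random, with $\Pr(\zeta_i=1\mid\zeta_1,\dots,\zeta_{i-1})\le\pi$. Let $a_i\in[0,1]$ and $a\ge\mu\ge\pi\sum a_i$, where $\mu>0$. Then $\Pr(\sum a_i\zeta_i\ge a)\le(e\mu/a)^a$.
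\end{lemma}
\pf For $z\ge1$ we have $z^{a_i}\le1+a_i(z-1)$, so the expectation of $z^{\sum a_i\zeta_i}$ is at most $e^{\mu(z-1)}$. Apply Markov's inequality with $z=a/\mu$. \qed

\begin{lemma}\label{turan}
Let $H$ be a bipartite graph containing a cycle. There is $\gamma>0$ such that $n^{1+\gamma}\le\ex(n,H)\le n^{2-\gamma}$ for large $n$. Moreover, for large $n$, every $H$-free graph on at most $n$ vertices is $(5\,\ex(n,H)/n)$-degenerate.
\end{lemma}
\pf The two bounds are Erd\H{o}s's construction of graphs of large girth and the K\H{o}v\'ari--S\'os--Tur\'an theorem (see \cite{fs}). Let $H$ have $h$ vertices, and let $F$ be $H$-free with $\ell\le n$ vertices. Remove copies of the components of $H$ from $F$, one after another. This fails at some component $H_0$, leaving an $H_0$-free graph $F'$ with $e(F')\ge e(F)-h\ell$. If $F'$ has an edge, then so does $H_0$, and $\lfloor n/\ell\rfloor$ disjoint copies of $F'$ together with isolated vertices form an $H$-free graph on $n$ vertices. Hence $e(F')\le2\ell\,\ex(n,H)/n$. So $F$ has average degree at most $4\,\ex(n,H)/n+2h\le5\,\ex(n,H)/n$, and the same holds for its subgraphs. \qed

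\section{A new packing theorem}\label{secpack}

Theorem \ref{pack} is the case of the following statement in which no vertex is restricted.

\begin{theorem}\label{lists}
For all $t\ge2$ and $0<\eps<1$ there is $c>0$ such that the following holds for large $n$ and all $D\ge n^\eps$. Let $F$ be a $K_{t,t}$-free $D$-degenerate graph on $n$ vertices with $\Delta(F)\le n^{1-\eps}$. Let $G$ be a graph on $n$ vertices with $\Delta(G)\le cn\log n/D$. Suppose that each $x\in V(G)$ has a list $\Lambda(x)\subseteq V(F)$ with $|\Lambda(x)|\ge\eps n$. Call $x$ restricted if $\Lambda(x)\ne V(F)$, and suppose that at most $n^{1-\eps}$ vertices are restricted.

Then there is a bijection $\phi:V(F)\to V(G)$ which maps no edge of $F$ to an edge of $G$ and satisfies $v\in\Lambda(\phi(v))$ for all $v$.
\end{theorem}
\pf Define the constants
\[
K=4/\eps,\qquad A=10/\eps,\qquad q=\lceil100t/\eps\rceil,\qquad S=5q^3,
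\]
and put
\[
m=\lfloor n^{\eps/(10t)}\rfloor,\qquad\omega=m^{1/10},\qquad\lambda=100Kqc\log n.
\]
Choose $c=c(t,\eps)>0$ so small that, for large $n$,
\begin{equation}\label{choice}
e^{8A\lambda}\le\omega.
\end{equation}
We take $n$ large in terms of these constants. Then $D\ge n^\eps\ge m^{10t}$, $m^q\ge n^9$ and $\lambda\ge1$.

\medskip\noindent
{\bf Step 1} \; Splitting $F$ into blocks and batches.

\medskip
Put $U_1=V(F)$. As long as $|U_j|>n/(4m)$, let the {\em layer} $L_j$ consist of the vertices of degree at most $KD$ in $F[U_j]$, and put $U_{j+1}=U_j\setminus L_j$. Since $e(F[U_j])\le D|U_j|$, we have $|L_j|\ge(1-\eps/2)|U_j|$. We obtain layers $L_1,\dots,L_r$, each of size greater than $n/(8m)$, and a remainder $Z$ with $|Z|\le n/(4m)$. Every list has at least $\eps n/2$ vertices in $L_1$.

\begin{claim}\label{groups}
The layers can be split into groups of sizes between $m$ and $2m-1$ so that:

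(i) every vertex of $F$ has fewer than $q$ neighbors in each group;

(ii) no union of two groups contains a matching with $q$ edges;

(iii) every group in $L_1$ contains at least $\eps m/4$ vertices of each list.
\end{claim}
\pf Fix the group sizes, and distribute each layer among its groups uniformly at random. A given vertex and group violate (i) with probability at most $(2m)^q(8mn^{-\eps})^q\le m^{-q}$. For (ii), there are at most $(4m)^{2q}$ ways to choose $q$ disjoint pairs of positions in two given groups. Expose these pairs in turn. Each is an edge with conditional probability at most $16mn^{-\eps}$, so the two groups violate (ii) with probability at most $(256m^3n^{-\eps})^q\le m^{-q}$. By Chernoff's inequality for the hypergeometric distribution, a given group and list violate (iii) with probability at most $e^{-\eps m/16}$. A union bound over at most $3n^2$ events proves the claim. \qed

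By (i) and (ii), any two groups together span at most $4q^2$ edges. There are at least $(n-|Z|)/(2m)\ge|Z|$ groups. Add each vertex of $Z$ to a different group, and call the resulting sets $V_1,V_2,\dots$ {\em blocks}; a group that receives no vertex is also a block. The blocks partition $V(F)$ and have sizes between $m$ and $2m$. Each vertex has at most $q$ neighbors in each block, and any two blocks together span at most $5q^2$ edges.

Call a vertex {\em special} if it lies in $Z$ or has a neighbor in its own group. A block contains at most $8q^2+1\le S$ special vertices. Each special vertex forms a {\em batch} by itself. The other vertices of a block form one further batch, its {\em main batch}. Every batch is an independent set.

Order the batches $B_1,B_2,\dots$ as follows. First take the vertices of $Z$, in an order in which each has at most $D$ earlier neighbors. Then take the batches in $L_r,L_{r-1},\dots,L_1$, placing the special vertices of each layer before its main batches. Thus a main batch is the last batch of its block. Let $N^-(v)$ be the set of neighbors of $v$ in earlier batches. By the definition of the layers,
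\[
|N^-(v)|\le KD\qquad\text{for all }v\in V(F).
\]

Say that $w$ is {\em close to} $v$ if $w$ has at least $D/m^5$ neighbors in $N^-(v)$. Any $t$ vertices have fewer than $t$ common neighbors. Counting $t$-subsets of $N^-(v)$, we see that at most
\[
t\binom{|N^-(v)|}{t}\Big/\binom{\lceil D/m^5\rceil}{t}\le t(2Km^5)^t\le m^{5t+1}
\]
vertices are close to $v$. Let $T(v)$ be the union of the batches that contain a vertex close to $v$. For a batch $B\not\subseteq T(v)$, let $U(v,B)$ be the set of vertices in $N^-(v)$ with a neighbor in $B$. Then
\[
|T(v)|\le2m^{5t+2}\le D/m^3,\qquad|U(v,B)|\le2m\cdot D/m^5\le D/m^3.
\]
Let $\mathcal U$ consist of all the sets $\{v\}$, $T(v)$ and $U(v,B)$. It has at most $3n^2$ members, each of size at most $D/m^3$.

\medskip\noindent
{\bf Step 2} \; Splitting $G$ into blocks.

\medskip
For a bijection $\psi:V(G)\to V(F)$, put $X_i=\psi^{-1}(V_i)$. For $U\subseteq V(F)$, let $X(U)$ be the union of those $X_i$ for which $V_i$ meets $U$.

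\begin{claim}\label{psi}
There is a bijection $\psi$, mapping all restricted vertices into $L_1$, such that:

(i) each $X_i$ contains at most $q$ restricted vertices;

(ii) $|N_G(x)\cap X(N^-(v))|\le100Kcm\log n$ for all $x\in V(G)$ and $v\in V(F)$;

(iii) $|N_G(x)\cap X(U)|\le q$ for all $x\in V(G)$ and $U\in\mathcal U$.
\end{claim}
\pf Choose $\psi$ uniformly among the bijections that map all restricted vertices into $L_1$. We may first choose a uniform injection of the restricted vertices into $L_1$, and then a uniform bijection between the remaining vertices. In both stages at least $n/2$ images are available at the start. Since $\ell(\ell-1)\cdots(\ell-a+1)\ge(\ell/e)^a$ for $a\le\ell$, any $a$ prescribed values of $\psi$ occur together with probability at most $(6/n)^a$. Hence, for fixed $Y\subseteq V(G)$ and $U\subseteq V(F)$ and any integer $a\ge1$,
\[
\Pr\bigl(|Y\cap X(U)|\ge a\bigr)\le\binom{2m|U||Y|}{a}\Bigl(\frac6n\Bigr)^a\le\Bigl(\frac{33m|U||Y|}{an}\Bigr)^a.
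\]
A given instance of (i) therefore fails with probability at most $(33mn^{-\eps})^q\le m^{-q}$. An instance of (ii) fails with probability at most $3^{-m}$, and an instance of (iii) with probability at most $(33c\log n/m^2)^q\le m^{-q}$. There are $O(n^3)$ instances in all. \qed

Fix such a $\psi$. A {\em candidate} of block $i$ is a pair $(v,x)\in V_i\times X_i$ with $v\in\Lambda(x)$. It lies {\em over} a set $U$ if $v\in U$. A {\em line} is the set of all candidates with a given first coordinate, or with a given second coordinate. By Claims \ref{groups}(iii) and \ref{psi}(i), every line contains at least $\eps m/4$ candidates, and at most $2qm$ pairs of $V_i\times X_i$ are not candidates.

For a candidate $e=(v,x)$, let $\Gamma(e)$ be the set of candidates $(u,y)$ with $u\in N^-(v)$ and $y\in N_G(x)$. These are the earlier candidates that conflict with $e$. A {\em choice} for a batch $B$ is a set of candidates defining an injection from $B$ to $V(G)$. It {\em hits} $e$ if it meets $\Gamma(e)$.

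\begin{claim}\label{sparse}
Let $e=(v,x)$ be a candidate and let $B$ be a batch.

(i) $|\Gamma(e)|\le\lambda m$, and at most $S$ members of $\Gamma(e)$ lie over $B$.

(ii) A choice for $B$ hits at most $S$ candidates of any one block.

(iii) If $B\not\subseteq T(v)$, then a choice for $B$ hits at most $S$ members of $\Gamma(e)$.

(iv) For every candidate $f$, at most $S$ members of $\Gamma(f)$ lie over $T(v)$.
\end{claim}
\pf Since $v$ has at most $q$ neighbors in each block, at most $q|N_G(x)\cap X(U)|$ members of $\Gamma(e)$ lie over any set $U$. Taking $U=N^-(v)$ and $U=B$ gives (i), because $X(B)=X(\{u\})$ for $u\in B$. In (iii), every member of $\Gamma(e)$ that is hit lies over $U(v,B)$, so we take $U=U(v,B)$. The same bound for $f$, with $U=T(v)$, gives (iv).

For (ii), there are at most $5q^2$ edges from a vertex $u\in B$ to a later vertex of a given block $V_i$. The vertex assigned to $u$ has at most $q$ neighbors in $X_i$, by Claim \ref{psi}(iii). So each such edge accounts for at most $q$ hit candidates. \qed

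\noindent
{\bf Step 3} \; Matching the batches.

\medskip
A {\em test set} is either a line, or a set of at least $m^{3/2}$ candidates consisting of all candidates in some $V'\times X'$, where $V'\subseteq V_i$ and $X'\subseteq X_i$ for some $i$. Call a nonnegative function $p$ on the candidates {\em balanced} if
\begin{itemize}
\item[(a)] $p(Q)\ge|Q|/2$ for every test set $Q$, and
\item[(b)] $p(\Gamma(e))\le4\lambda m$ for every candidate $e$.
\end{itemize}
The constant function $p_0=1$ is balanced.

We run one round for each batch. In round $j$, all probabilities are conditioned on the earlier rounds. If $p_0,\dots,p_{j-1}$ are all balanced, we pick a random choice $M_j$ for $B_j$, using only vertices of $G$ not used before, in such a way that
\begin{equation}\label{marg}
\Pr(e\in M_j)\le\frac Am\,p_{j-1}(e)\qquad\text{for every candidate }e.
\end{equation}
Otherwise we put $M_j=\emptyset$. In both cases we define
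\[
\kappa_j(e)=\Pr(M_j\text{ hits }e),\qquad
\xi_j(e)=\frac{\mathbf 1[M_j\text{ does not hit }e]}{1-\kappa_j(e)},\qquad
p_j(e)=p_{j-1}(e)\,\xi_j(e).
\]
Thus $\xi_j(e)$ has conditional expectation $1$. If $e$ lies over $B_i$, then $\kappa_j(e)=0$ and $p_j(e)=p_{i-1}(e)$ for all $j\ge i$.

\begin{claim}\label{run}
Every round can be carried out. For every candidate $e$ and every $j$, we always have $\kappa_j(e)\le1/2$ and
\[
\sum_{i\le j}\kappa_i(e)\le4A\lambda,\qquad p_j(e)\le\prod_{i\le j}\frac1{1-\kappa_i(e)}\le\omega.
\]
\end{claim}
\pf We use induction on $j$. We may assume that $p_0,\dots,p_{j-1}$ are balanced, since otherwise nothing changes in round $j$. Write $p=p_{j-1}$, so that $p\le\omega$. By (a), a line from which at most $m^{2/3}+S$ candidates have been removed still has weight at least
\begin{equation}\label{line}
\eps m/8-(m^{2/3}+S)\omega\ge\eps m/10=m/A.
\end{equation}
Let $B_j\subseteq V_i$, and let $X$ be the set of unused vertices of $X_i$. Then $|X_i\setminus X|\le S$. If $B_j=\{v\}$, we pick a candidate $(v,x)$ with $x\in X$ with probability proportional to its weight. Then (\ref{marg}) follows from (\ref{line}).

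Suppose that $B_j$ is a main batch, and put $\ell=|B_j|=|X|\ge m-S$. We apply Lemma \ref{flow} with $w=Ap/m$, where pairs that are not candidates have weight $0$. Let $V'\subseteq B_j$ and $X'\subseteq X$ satisfy $|V'|+|X'|>\ell$, and put $a=\min\{|V'|,|X'|\}$. Since $|V'|+|X'|-\ell\le a$, it suffices to show that $p(V'\times X')\ge am/A$.

If $a\ge m^{2/3}$, then $V'\times X'$ contains at least $a\ell/2-2qm\ge am/3\ge m^{3/2}$ candidates, and (a) gives weight at least $am/6$. If $a<m^{2/3}$, then the larger of $V'$ and $X'$ misses at most $a+S$ vertices of its block. By (\ref{line}), each of the $a$ lines through the smaller set has weight at least $m/A$ inside $V'\times X'$. So $M_j$ exists.

By (\ref{marg}) and Claim \ref{sparse}(i), $\kappa_j(e)\le SA\omega/m\le1/2$. A candidate $f$ over $B_i$ with $i\le j$ has $p_{i-1}(f)=p(f)$. Hence (\ref{marg}) and (b) give
\[
\sum_{i\le j}\kappa_i(e)\le\frac Am\,p(\Gamma(e))\le4A\lambda.
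\]
Finally, $(1-\kappa)^{-1}\le e^{2\kappa}$ for $0\le\kappa\le1/2$, so the last assertion follows from (\ref{choice}). \qed

\begin{claim}\label{conc}
Let $Q$ be a set of candidates and $J$ a set of rounds such that, for $j\in J$, every choice for $B_j$ hits at most $S$ members of $Q$. Put
\[
Y_j=\sum_{e\in Q}\ \prod_{i\in J,\ i\le j}\xi_i(e).
\]
Then $\Pr(\max_j|Y_j-Y_0|\ge a)\le2\exp(-a/m^{1/3})$ for every $a>0$ with $a\ge|Q|/2$.
\end{claim}
\pf The sequence $(Y_j)$ is a martingale with $Y_0=|Q|$, and it changes only in rounds $j\in J$. For such $j$ put
\[
b_j(e)=\frac1{1-\kappa_j(e)}\prod_{i\in J,\ i<j}\xi_i(e),\qquad
W_j=\sum_{e\in Q}b_j(e)\,\mathbf 1[M_j\text{ hits }e].
\]
The numbers $b_j(e)$ are determined by the earlier rounds, and $b_j(e)\le\omega$ by Claim \ref{run}. Thus $0\le W_j\le S\omega$. Moreover, $Y_j-Y_{j-1}=\mathbb EW_j-W_j$, where the expectation is conditioned on the earlier rounds. So the increments have absolute value at most $S\omega$, and the conditional variances sum to at most
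\[
\sum_{j\in J}S\omega\,\mathbb EW_j\le S\omega^2\sum_{e\in Q}\sum_j\kappa_j(e)\le S\omega^2\cdot4A\lambda|Q|\le S\omega^3|Q|.
\]
Lemma \ref{freedman} now gives the bound $2\exp(-a/(6S\omega^3))$, and $6S\omega^3\le m^{1/3}$. \qed

We show that with positive probability every $p_j$ is balanced. For a test set $Q$, Claim \ref{sparse}(ii) allows us to apply Claim \ref{conc} with $J$ the set of all rounds and $a=|Q|/2$. There are $2n$ lines, and for each of them (a) ever fails with probability at most $2\exp(-\eps m^{2/3}/8)$. There are at most $n2^{4m}$ other test sets, and for each of them the probability is at most $2\exp(-m^{7/6}/2)$. Since $m$ is a fixed power of $n$, these probabilities sum to $o(1)$.

For (b), fix $e=(v,x)$ and let $J$ consist of the rounds $j$ with $B_j\not\subseteq T(v)$. By Claim \ref{sparse}(i) and (iii), we may apply Claim \ref{conc} with $Q=\Gamma(e)$ and $a=\lambda m$. Except with probability $2\exp(-m^{2/3})$, we have $Y_j\le2\lambda m$ for all $j$. For each $f\in\Gamma(e)$, Claim \ref{sparse}(iv) and (\ref{marg}) give
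\[
\sum_{i\notin J}\kappa_i(f)\le SA\omega/m\le1/4.
\]
So the rounds outside $J$ multiply the weight of $f$ by at most $e^{1/2}<2$. Therefore $p_j(\Gamma(e))\le2Y_j\le4\lambda m$ for all $j$. There are at most $2mn$ candidates, so (b) also fails with probability $o(1)$.

Take an outcome in which every $p_j$ is balanced. The union of the choices $M_j$ is a bijection $\phi:V(F)\to V(G)$ which respects the lists. By (\ref{marg}), every chosen candidate had positive weight, so it was not hit by an earlier choice. As the batches are independent sets, $\phi$ maps no edge of $F$ to an edge of $G$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $H$ have $h$ vertices, put $\sigma=s(H)$, and take $\gamma$ from Lemma \ref{turan}. Define
\[
D=\frac{5\,\ex(n,H)}n,\qquad
\beta=\min\Bigl\{\frac\gamma{10},\frac1{4h}\Bigr\},\qquad
b=\Bigl\lceil\frac4\gamma\Bigr\rceil,\qquad
\eps=\min\Bigl\{\frac\beta2,\frac1{3(2b)^{\sigma-1}}\Bigr\}.
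\]
Let $c_0\le1$ be a constant given by Theorem \ref{lists} for $t=h$ and this $\eps$. We prove the theorem with $c=c_0/10$. So let $G$ have $n$ vertices and
\[
\Delta(G)\le\frac{c_0n\log n}{2D}\le n^{1-\gamma}\log n,
\]
and let $F_0$ be an $H$-free graph on $n+\sigma-1$ vertices. We must find $G$ in $\overline{F_0}$.

We first decide which $\sigma-1$ vertices to discard. Start with $U=V(F_0)$ and $Y=\emptyset$. While some $w\notin Y$ has at least $|U|/(2b)$ neighbors in $U$, add $w$ to $Y$ and replace $U$ by $U\cap N_{F_0}(w)$. At all times $Y$ is completely joined to $U$ and $|U|\ge n/(2b)^{|Y|}$. Since $F_0$ is $K_{\sigma,h}$-free, the procedure stops with $|Y|\le\sigma-1$. Delete $Y$ and $\sigma-1-|Y|$ arbitrary further vertices, and call the resulting $n$-vertex graph $F$. Then
\begin{equation}\label{spread}
|U|\ge\frac n{(2b)^{\sigma-1}},\quad\text{and every vertex of $F$ has fewer than $\frac{|U|}{2b}$ neighbors in $U$.}
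\end{equation}

Let $W$ be the set of vertices of degree greater than $n^{1-\beta}$ in $F$.

\begin{claim}
We have $|W|<n^{2\beta}$. Moreover, there is an injection $\phi_0:W\to V(G)$ whose image is an independent set in which every vertex of $G$ has fewer than $b$ neighbors.
\end{claim}
\pf Suppose that $W'\subseteq W$ has size $\lceil n^{2\beta}\rceil$. Since $F$ is $K_{h,h}$-free, at most $h|W'|^h\le n^{2/3}$ vertices have $h$ or more neighbors in $W'$. So the degrees of the vertices in $W'$ sum to at most $hn+n^{2/3}|W'|\le2hn$. But this sum exceeds $n^{1+\beta}$, a contradiction.

Now choose $\phi_0$ uniformly at random. Its image spans an edge with probability at most $|W|^2\Delta(G)/(n-1)=o(1)$. A given vertex of $G$ has at least $b$ neighbors in the image with probability at most $(|W|\Delta(G)/n)^b\le n^{-\gamma b/2}\le n^{-2}$. Hence a suitable $\phi_0$ exists. \qed

Put $F'=F-W$ and $G'=G-\phi_0(W)$. Both graphs have $n'=n-|W|=(1-o(1))n$ vertices. For $x\in V(G')$, let $\Lambda(x)$ consist of the vertices of $F'$ that are adjacent in $F$ to no $w\in W$ with $\phi_0(w)\in N_G(x)$. There are fewer than $b$ such vertices $w$, so (\ref{spread}) gives
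\[
|\Lambda(x)|\ge|U|/2-\sigma-|W|\ge\eps n'.
\]
At most $|W|\Delta(G)\le n^{1-\gamma/2}\le(n')^{1-\eps}$ vertices are restricted. The graph $F'$ is $K_{h,h}$-free, has maximum degree at most $n^{1-\beta}\le(n')^{1-\eps}$, and is $D$-degenerate by Lemma \ref{turan}. Also $D\ge n^\gamma\ge(n')^\eps$ and $\Delta(G')\le c_0n'\log n'/D$.

Theorem \ref{lists} therefore gives a bijection $V(F')\to V(G')$ which respects the lists and maps no edge to an edge. Combine it with $\phi_0$. Edges of $F$ inside $W$ go to non-edges of $G$ because $\phi_0(W)$ is independent. Edges between $W$ and $V(F')$ go to non-edges by the definition of the lists. Thus $\overline F$ contains $G$, and $r(G,H)\le n+\sigma-1$. If $G$ is connected, equality follows from (\ref{burr}). \qed

\section{Proof of Theorem \ref{forest}}\label{secforest}

Let $H$ have $h$ vertices and put $\sigma=s(H)$. Choose $\rho>0$ so that
\[
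\delta:=(64eh^2\rho)^{1/2}\le\frac{e^{-\sigma}}{32h\sigma}.
\]
Then $\rho\le1/(32h^2)$, and
\begin{equation}\label{delta}
\delta^z\le\frac1{32h\sigma z^\sigma}\qquad\text{for all real }z\ge1.
\end{equation}
Let $G$ have $n$ vertices and $\Delta(G)\le\rho n$, and let $F_0$ be an $H$-free graph on $n+\sigma-1$ vertices.

A graph of minimum degree at least $h$ contains $H$, so $F_0$ is $h$-degenerate. Hence $F_0$ is $(h+1)$-colorable, and at least half of its vertices have degree at most $4h$. Take an independent set $I$ of $\lceil n/(4h)\rceil$ such vertices. We will place $I$ last, using Hall's theorem.

Put $U_0=I$. Given $U_i$ and $w_1,\dots,w_i$, let $w_{i+1}$ be a vertex outside $\{w_1,\dots,w_i\}$ with the largest number of neighbors in $U_i$. If this number is less than $|U_i|/\log^2n$, stop, and put $r=i$ and $z_r=\log^2n$. Otherwise put
\[
U_{i+1}=U_i\cap N_{F_0}(w_{i+1}),\qquad z_i=|U_i|/|U_{i+1}|\ge1,
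\]
and continue. Since $F_0$ is $K_{\sigma,h}$-free and $|I|/\log^{2\sigma}n\ge h$, we stop with $r\le\sigma-1$. None of $w_1,\dots,w_r$ lies in $I$. Delete these vertices and $\sigma-1-r$ further vertices outside $I$, and call the resulting $n$-vertex graph $F$. For $0\le i\le r$, every vertex of $F$ has at most $|U_i|/z_i$ neighbors in $U_i$.

Order $F-I$ so that each vertex has at most $h$ earlier neighbors. Map the vertices in turn, each to a uniformly random unused vertex of $G$ that is not adjacent to the image of an earlier neighbor. There are always at least $|I|-h\rho n\ge n/(8h)$ possibilities. So, for a fixed $x\in V(G)$, each vertex is mapped into $N_G(x)$ with conditional probability at most $8h\rho$.

Say that $x$ is {\em blocked} for $v\in I$ if some neighbor of $v$ in $F$ is mapped into $N_G(x)$. Call $x$ {\em $i$-bad} if it is blocked for more than half of the vertices of $U_i$.

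\begin{claim}\label{bad}
With positive probability, no vertex of $G$ is $r$-bad and, for each $0\le i<r$, at most $|U_{i+1}|/2$ vertices of $G$ are $j$-bad for all $j\le i$.
\end{claim}
\pf Fix $x$ and $i\le r$. Give each $u\in V(F)\setminus I$ the coefficient $a_u=z_i|N_F(u)\cap U_i|/|U_i|$. These coefficients lie in $[0,1]$ and sum to at most $4hz_i$. If $x$ is $i$-bad, then the coefficients of the vertices mapped into $N_G(x)$ sum to at least $z_i/2$. Lemma \ref{chernoff}, with $\mu=32h^2\rho z_i$ and $a=z_i/2$, shows that $x$ is $i$-bad with probability at most $\delta^{z_i}$.

In particular, an $r$-bad vertex exists with probability at most $n\delta^{\log^2n}=o(1)$. For $i<r$ put $z=\max\{z_0,\dots,z_i\}$. Then $|U_{i+1}|=|I|/(z_0\cdots z_i)\ge n/(4hz^\sigma)$. By (\ref{delta}), the expected number of vertices that are $j$-bad for all $j\le i$ is at most $n\delta^z\le|U_{i+1}|/(8\sigma)$. By Markov's inequality, this number exceeds $|U_{i+1}|/2$ with probability at most $1/(4\sigma)$. Summing over the fewer than $\sigma$ values of $i$ proves the claim. \qed

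Fix an outcome as in Claim \ref{bad}. Let $R$ be the set of unused vertices of $G$, so that $|R|=|I|$. Join $x\in R$ to $v\in I$ if $x$ is not blocked for $v$. We check Hall's condition for a nonempty set $R'\subseteq R$.

At most $4h\rho n\le|I|/2$ vertices are blocked for any $v\in I$. So if $|R'|>|I|/2$, then every vertex of $I$ has a neighbor in $R'$. Suppose that $|R'|\le|I|/2$, and let $i\le r$ be the least index such that some vertex of $R'$ is not $i$-bad. That vertex has at least $|U_i|/2$ neighbors. On the other hand, $|R'|\le|U_i|/2$: for $i=0$ this is our assumption, and for $i\ge1$ it follows from Claim \ref{bad}.

By Lemma \ref{hall} there is a perfect matching between $I$ and $R$. As $I$ is independent, this completes a bijection $V(F)\to V(G)$ which maps no edge to an edge. Hence $\overline{F_0}$ contains $G$. \qed

\section{Concluding remarks}\label{clu}

For a bipartite graph $H$ containing a cycle, Theorem \ref{main} and Proposition \ref{tight} show that finding the order of $\Delta_H(n)$ is equivalent to finding the order of $\ex(n,H)$. In particular, the degree bound in Corollary \ref{cycles} has the right order for a given $k$ exactly when the Bondy--Simonovits bound does. Our results do not cover graphs with vertices of very large degree, and they say nothing new about stars versus $C_4$, the problem of \cite{b89} recalled in \cite{fl}.

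We close with three questions.

\medskip
{\bf Problem 1. The leading constant.} Does $\Delta_{C_4}(n)/(\sqrt n\log n)$ converge, and if so, to what limit?

{\bf Problem 2. Long paths.} The constant in Theorem \ref{forest} is exponentially small in $s(H)$. Is there an absolute constant $c>0$ such that, for all $n$ and $k$, every connected $n$-vertex graph of maximum degree at most $cn/k$ is $P_k$-good? This order would be best possible, since a graph containing $K_{\Delta+1}$ has Ramsey number greater than $\Delta(k-1)$ against $P_k$.

{\bf Problem 3. Packing with small degrees.} Does a $K_{t,t}$-free $n$-vertex graph of maximum degree $D$ pack with every $n$-vertex graph of maximum degree at most $c_tn\log D/D$ when $D=n^{o(1)}$?

\section*{Appendix}

\noindent{\bf Proof of Proposition \ref{tight}.}
By Lemma \ref{turan} we have $p\to0$ and $pn\ge n^\gamma$. So, with probability tending to $1$, the graph $G(n,p)$ is connected and has maximum degree at most $2pn$. Let $N=n+s(H)-1$, and let $F$ be an $H$-free graph on $N$ vertices with at least $\ex(n,H)$ edges. Any $n$ vertices of $F$ span at least $\ex(n,H)-s(H)N\ge\ex(n,H)/2$ edges. Hence $\overline F$ contains $G(n,p)$ with probability at most
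\[
N^n\exp\bigl(-p\cdot\ex(n,H)/2\bigr)=N^nn^{-2n}=o(1).
\]
If it does not, then $r(G(n,p),H)>N$. \qed

\noindent{\bf Proof of Corollary \ref{c4}.}
Let $n'=\max\{n,\lceil C'(\Delta/\log\Delta)^2\rceil\}$, where $C'$ is a large constant. Then $n'$ is large and $\Delta\le\sqrt{n'/C'}\,\log n'$. Add isolated vertices to $G$ until it has $n'$ vertices. Since $\ex(n',C_4)=O((n')^{3/2})$, Theorem \ref{main} gives $r(G,C_4)\le n'+1$. This proves the upper bound.

For the lower bound, choose a prime $q$ between $\Delta/(100\log\Delta)$ and $\Delta/(50\log\Delta)$. Let $F$ be the polarity graph on $N=q^2+q+1\le\Delta^2$ vertices, which is $C_4$-free (see \cite{fs}). We may assume that $N\ge n$, as otherwise $r(G,C_4)>N$ for every $n$-vertex graph $G$. With a loop added at each absolute point, $F$ is $(q+1)$-regular and its nontrivial eigenvalues are $\pm\sqrt q$. So every set $U$ of $n$ vertices satisfies
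\[
2e(F[U])+n\ge\frac{(q+1)n^2}N-\sqrt q\,n.
\]
Since $n\ge\Delta^{3/2}$, we have $n/q^{3/2}\to\infty$, and therefore $e(F[U])\ge n^2/(4q)$. Let $p=\Delta/(2n)$. With probability tending to $1$, the graph $G(n,p)$ has maximum degree at most $\Delta$. It is contained in $\overline F$ with probability at most
\[
N^n\exp\Bigl(-\frac{\Delta n}{8q}\Bigr)\le\exp(2n\log\Delta-6n\log\Delta)=o(1).
\]
Thus some $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $r(G,C_4)>q^2$. \qed

\end{document}
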